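\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Guess}{Guess}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Multi-Round Relativistic Commitments Are Binding\\ Against Quantum Provers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relativistic commitment scheme of Lunghi et al.\ (\emph{Physical Review Letters}, 2015), in which two provers keep a commitment alive by taking turns to answer random challenges from the field $\F_q$. The scheme is perfectly hiding. It is known to be binding against classical provers for a number of rounds polynomial in $q$, and against quantum provers for one round. Its security against quantum provers over many rounds was left open. We settle this question by proving the following.
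\begin{itemize}
\item With up to $m$ rounds, the probabilities of opening to $0$ and to $1$ satisfy $p_0+p_1\le 1+6mq^{-1/3}$. The provers may share any entangled state, exchange quantum messages, and choose when to open.
\item The same holds for strings: $\sum_{s\in\Sigma}p_s\le 1+3m|\Sigma|q^{-1/3}$ for every $\Sigma\subseteq\F_q$.
\item Hashing with collision probability $\epsilon$ increases the probability of guessing a string from quantum side information by at most an \emph{additive} $3\epsilon^{1/3}$.
\end{itemize}
Thus classical messages of $O(\lambda+\log m)$ bits sustain a commitment for $m$ rounds with binding error $2^{-\lambda}$ against unbounded quantum attacks. The proof has parallels with the lossless Fourier analysis of a two-prover Hadamard test due to Austrin, H{\aa}stad and Pass.
\end{abstract}

\section{Introduction}

We study commitment schemes with two provers, a model introduced by Ben-Or, Goldwasser, Kilian and Wigderson \cite{BGKW88}. With a single prover, no scheme is unconditionally hiding and binding, even with quantum communication \cite{May97,LC97}. With two provers who cannot talk to each other, such schemes exist. Distance can enforce the separation, but only for as long as light takes to travel between the provers. A commitment that is to last longer must be renewed.

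Lunghi et al.\ \cite{LKB15} proposed a simple way of renewing it. The provers share random masks $r_1,r_2,\dots\in\F_q$, and we write $r_0$ for the committed value. In round $i$ one prover receives a random $a_i\in\F_q$ and answers
\[
z_i=r_i+a_ir_{i-1}.
\]
The provers alternate, and the rounds are timed so that nothing from round $i$ can reach round $i+1$. To open, the prover whose turn it is reveals $r_0$ and the latest mask. The scheme has been run for $24$ hours \cite{VMH16}.

Fix the behavior of the provers in the first round, and let $p_s$ be the largest probability with which they can later open to $s$. For classical provers and $m$ rounds, Chakraborty, Chailloux and Leverrier \cite{CCL15} and Fehr and Fillinger \cite{FF16} showed that $p_0+p_1\le1+O(m/\sqrt q)$. Whether the scheme resists entangled provers is left open in \cite{LKB15,CCL15,FF16}, and as far as we know it has remained open. Our main result is that it does.

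\begin{theorem}[Main Theorem]\label{thm:main}
For every prime power $q$, every $m\ge1$ and every $\Sigma\subseteq\F_q$, quantum provers attacking the scheme with at most $m$ rounds satisfy
\[
\sum_{s\in\Sigma}p_s\le 1+3m|\Sigma|\,q^{-1/3}.
\]
In particular, $p_0+p_1\le1+6mq^{-1/3}$.
\end{theorem}

For example, messages of $256$ bits give $p_0+p_1\le 1+2^{-49}$ for $2^{33}$ rounds. The theorem covers every attack in which the message of round $i$ is produced without access to round $i-1$; see Definition~\ref{def:attack}.

The classical proofs peel off one round at a time. Provers who pass a round must, in effect, know the previous mask. The usual quantum argument for this is Goldreich--Levin extraction \cite{CDNT98,AC02}, which turns success probability $p$ into roughly $p^2$. Such a loss cannot be paid in every round. Our second result removes it. We write $\Guess(X|E)$ for the largest probability of guessing $X$ by measuring the register $E$.

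\begin{theorem}\label{thm:hash}
Let $X$ be a classical random variable and $E$ a quantum register. Let $h$ be a random function, independent of $(X,E)$, with $\Pr[h(x)=h(x')]\le\epsilon$ for all $x\ne x'$. Then
\[
\Guess(h(X)\,|\,E,h)\le\Guess(X|E)+3\epsilon^{1/3}.
\]
\end{theorem}

The point is that the coefficient of $\Guess(X|E)$ is exactly $1$, and that the error does not depend on the dimension of $E$.

Our approach has a parallel in the two-prover game of Austrin, H{\aa}stad and Pass \cite{AHP13}. There the provers are asked for positions $y$ and $y\oplus l$ of a Hadamard code, where $l$ is the left-hand side of a random linear equation. Averaging over the shift $y$ cancels every cross term between two different assignments. Hence the value of the game is \emph{exactly} that of the best assignment. With more provers, some correlation remains once $y$ is fixed, and it is bounded by a second moment computed in the Fourier basis.

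Both steps have analogues here. A round of the commitment scheme is a test of this kind in which the shifts are confined to a random line in $\F_q^2$. With unrestricted shifts all cross terms would cancel and nothing would be lost. With restricted shifts each cross term survives with probability at most $1/q$, and we bound the survivors by a second moment. The work lies in doing this for non-commuting operators without paying for the dimension.

\subsection{Related work}

Commitments based on the speed of light go back to Kent \cite{Ken99,Ken05}, who gave multi-round schemes secure against classical attacks and conjectured their quantum security. Cr\'epeau et al.\ \cite{CSST11} showed that entanglement breaks some two-prover schemes and not others. Quantum security of the present scheme with a single round appears in \cite{LKB15} for bits, and in the work of Chailloux and Leverrier \cite{CL17} for strings. There are also relativistic schemes that use quantum messages and resist quantum attacks \cite{Ken12,KTHW13}, but their lifetime is limited by the distance between the sites. We know of no earlier scheme proved unconditionally secure against quantum attacks for an arbitrary duration at a fixed distance.

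Our induction over the rounds follows the classical proofs \cite{CCL15,FF16}. The linear dependence on $m$ is necessary: when $q$ is a square and $m\ll\sqrt q$, there are classical attacks with advantage $\Omega(m/\sqrt q)$ \cite{FF16,BC17}.

The Hadamard test of \cite{AHP13} was studied earlier, with entangled provers, by Cleve, Gavinsky and Jain \cite{CGJ09}. The weighted norm $\|\tau^{1/4}X\tau^{1/4}\|$ that we use comes from Renner's proof of the quantum leftover hash lemma \cite{Ren05}. That lemma concerns hash values shorter than the min-entropy of $X$. We need the opposite regime, where the hash value is long and $\Guess(X|E)$ is a constant.

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation and defines the scheme and the attacks. Section~\ref{sec:one} analyzes a single round and proves Theorem~\ref{thm:hash}. Section~\ref{sec:many} deduces Theorem~\ref{thm:main}, and Section~\ref{sec:concl} lists what remains open.

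\section{Preliminaries}\label{sec:prelim}

\subsection{Operators and Guessing Probabilities}

All registers have finite but arbitrary dimension. We write $\|X\|=(\tr X^\dagger X)^{1/2}$ for the Frobenius norm and $\|X\|_\op$ for the operator norm. We use the inequalities $\|XY\|\le\|X\|_\op\|Y\|$ and $|\tr(XY)|\le\|X\|\|Y\|$. For Hermitian $X$, the operator $X_+$ is obtained by replacing the negative eigenvalues with $0$.

A classical variable $X$ and a register $E$ are described by operators $\rho_x\succeq0$ on $E$ with $\tr\rho_x=\Pr[X=x]$. When we restrict to an event, the traces may sum to less than $1$. In either case
\[
\Guess\bigl((\rho_x)_x\bigr)=\max\Bigl\{\sum_x\tr(\Lambda_x\rho_x):\ \Lambda_x\succeq0,\ \sum_x\Lambda_x=I\Bigr\}.
\]

\begin{fact}[\cite{YKL75,KRS09}]\label{fact:dual}
For every finite family of operators $\rho_x\succeq 0$,
\[
\Guess\bigl((\rho_x)_x\bigr)=\min\{\tr\sigma:\ \sigma\succeq\rho_x\text{ for all }x\}.
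\]
\end{fact}

\subsection{Fourier Analysis over $\F^2$}

Let $\F=\F_q$ and let $\chi$ be a nontrivial additive character of $\F$. We identify $x=(x_0,x_1)\in\F^2$ with the affine function $x(a)=x_0+ax_1$. Two distinct affine functions agree on at most one point. For $a\in\F$ let
\[
L_a=\{(t,ta):t\in\F\}.
\]
If $y=(t,ta)$ then $y\cdot x=t\,x(a)$. So the value $x(a)$ is equivalent to the restriction to $L_a$ of the \emph{Hadamard table} $y\mapsto\chi(y\cdot x)$.

For an operator-valued function $A$ on $\F^2$, let $\hat A(x)=\E_y[\chi(-y\cdot x)A(y)]$. Plancherel's identity reads
\[
\sum_x\hat A(x)^\dagger\hat A(x)=\E_y[A(y)^\dagger A(y)].
\]

\subsection{The Commitment Scheme}

The provers hold $s\in\F$ and independent uniform masks $r_1,\dots,r_m\in\F$, and they set $r_0=s$. One prover plays the odd rounds and the other the even rounds.
\begin{enumerate}
\item \emph{Commit and sustain.} In round $i=1,2,\dots$ the verifier sends a uniform $a_i\in\F$ and receives $z_i=r_i+a_ir_{i-1}$.
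\item \emph{Open.} In some round $i$ with $2\le i\le m+1$, the active prover instead sends $s$ and $w=r_{i-1}$.
\item \emph{Check.} The verifier sets
\begin{equation}\label{eq:rec}
u_0=s,\qquad u_j=z_j-a_ju_{j-1}\quad(1\le j<i),
\end{equation}
and accepts iff $w=u_{i-1}$.
\end{enumerate}
Honest provers have $u_j=r_j$ and are always accepted. The scheme is perfectly hiding: each answer contains a fresh mask, so the answers are independent and uniform whatever challenges the verifier chooses.

\subsection{Quantum Attacks}

We restrict the provers only by keeping each round away from the one just before it. Everything older is collected in a common register $N$, on which they may act freely.

\begin{definition}\label{def:attack}
An \emph{$m$-round attack}, for $m\ge0$, consists of the following.
\begin{enumerate}
\item An initial state on registers $S$, $E_1$ and $N$. The \emph{target} $S$ is a classical element of $\F$. No operation acts on $S$, but $N$ may contain a copy of it.
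\item For $2\le i\le m+1$, a channel $J_i$. Its input is $N$, together with $M_{i-2}$ if $i\ge3$. Its output is a register $E_i$ and a new register $N$.
\item For $1\le i\le m+1$ and $a\in\F$, an instrument $I_{i,a}$. Its input is $E_i$. Its output is a register $M_i$ and a classical message, which is either an answer $z_i\in\F$ or an opening $w\in\F$. The message of round $m+1$ is always an opening.
\end{enumerate}
We apply $I_{1,a_1},J_2,I_{2,a_2},\dots,J_{m+1},I_{m+1,a_{m+1}}$, with independent uniform challenges $a_i$. Let $i$ be the first round whose message is an opening $w$. The attack \emph{succeeds} if $w=u_{i-1}$, where $u_{i-1}$ is given by \eqref{eq:rec} with $s=S$.
\end{definition}

The register $M_i$ may contain $a_i$, the message of round $i$, and any quantum data. It is available from round $i+2$ on. So the definition includes two provers who keep quantum memories and send each other quantum messages. It also lets the provers open in round $1$, which can only help them.

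A \emph{commit phase} is a state on $E_1N$ together with the instruments $I_{1,a}$. Given a commit phase, $p_s$ is the supremum of the success probability over all ways of completing it to an $m$-round attack with target $S=s$.

\section{A Single Round}\label{sec:one}

Consider one round together with the opening that follows it. The opening $w$ and the previous value $u$ define an affine function $x=(w,u)$, which is independent of the challenge $a$. The answer $z$ is accepted iff $z=x(a)$. Let $\rho_x$ describe the register of the prover who answers, and put
\[
\rho=\sum_{x\in\F^2}\rho_x,\qquad \rho_{a,z}=\sum_{x:\,x(a)=z}\rho_x .
\]
If that prover uses the measurement $(P_a^z)_z$, the check passes with probability $\E_a\sum_z\tr(P_a^z\rho_{a,z})$.

\subsection{Warm-up: shifts from the whole plane}

We first explain why this is a Hadamard test and why no loss should be expected. Suppose that the measurement is projective, and for $y=(t,ta)\in L_a$ put $A(y)=\sum_z\chi(tz)P_a^z$. Then $A(y)^\dagger A(y+l)=A(l)$ for $y,l\in L_a$. So the acceptance probability on challenge $a$ equals
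\begin{equation}\label{eq:shift}
\E_{y,l}\ \sum_x\chi(-l\cdot x)\,\tr\bigl(A(y)^\dagger A(y+l)\rho_x\bigr),
\end{equation}
with $y$ and $l$ uniform in $L_a$. As in \cite{AHP13}, a table is read at $y$ and at $y+l$, and the quotient is compared with a value attached to $l$. If the shifts range over the whole plane, the computation of \cite{AHP13} carries over to operators.

\begin{proposition}\label{prop:warm}
Let $y$ and $l$ be uniform in $\F^2$. The maximum of \eqref{eq:shift} over all families of isometries $(A(y))_{y\in\F^2}$ is exactly $\Guess((\rho_x)_x)$.
\end{proposition}

\begin{proof}
Since $y$ and $y+l$ are independent, \eqref{eq:shift} equals $\sum_x\tr(\hat A(x)^\dagger\hat A(x)\rho_x)$. By Plancherel, the operators $\hat A(x)^\dagger\hat A(x)$ form a measurement. Every measurement $(\Lambda_x)_x$ arises in this way, from $A(y)=\sum_x\chi(y\cdot x)\Lambda_x^{1/2}\otimes|x\rangle$.
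\end{proof}

In the actual scheme the shifts lie in $L_a$, and the prover knows $a$. We carry out a similar cancellation on the dual side of Fact~\ref{fact:dual}, where we can keep track of the terms that fail to cancel.

\subsection{The general case}

\begin{theorem}\label{thm:one}
Let $\rho_x\succeq0$ for $x\in\F^2$, with $\tr\rho\le1$. Let $\sigma$ satisfy $\tr\sigma\le1$ and $\sigma\succeq\rho_x$ for all $x$. For each $a\in\F$, let $P_a^z\succeq0$ satisfy $\sum_zP_a^z\preceq I$. Then
\[
\E_a\sum_z\tr(P_a^z\rho_{a,z})\ \le\ \E_a\sum_z\tr(P_a^z\sigma)+3q^{-1/3}.
\]
\end{theorem}

\begin{proof}
Let $\eta=q^{-1/3}$ and $\tau=(1-\eta)\sigma+\eta\rho$. Since $\rho\succeq\rho_x$, we have
\begin{equation}\label{eq:tau}
\tau\succeq\rho_x\ \text{ for all }x,\qquad \tau\succeq\eta\rho,\qquad\tr\tau\le1 .
\end{equation}
Moreover, for every $a$,
\begin{equation}\label{eq:mix}
\sum_z\tr(P_a^z\tau)\le\sum_z\tr(P_a^z\sigma)+\eta .
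\end{equation}
The operators $\sigma$ and $\rho_x$ are supported on the support $\cE$ of $\tau$. After compressing each $P_a^z$ to $\cE$, we may assume that $\tau$ is invertible.

Let $\cB=\bigoplus_{x\in\F^2}\cE$. Let $W,K:\cB\to\cE$ be the block rows whose $x$-th blocks are
\[
W_x=\rho_x^{1/2},\qquad K_x=\tau^{-1/2}\rho_x^{1/2}.
\]
Thus $W=\tau^{1/2}K$. We have $K_xK_x^\dagger=\tau^{-1/2}\rho_x\tau^{-1/2}$ and $KK^\dagger=\tau^{-1/2}\rho\,\tau^{-1/2}$, so \eqref{eq:tau} gives
\begin{equation}\label{eq:norms}
\|K_x\|_\op\le1,\qquad\|K\|_\op\le\eta^{-1/2},\qquad\|W\|^2=\tr\rho\le1 .
\end{equation}

We now average over shifts. For $y\in\F^2$, let $U_y$ be the unitary on $\cB$ that multiplies the $x$-th summand by $\chi(y\cdot x)$. For an operator $X$ on $\cB$ define
\[
\cT(X)=\E_{y\in\F^2}\bigl[U_yXU_y^\dagger\bigr],\qquad
\cT_a(X)=\E_{y\in L_a}\bigl[U_yXU_y^\dagger\bigr].
\]
Conjugation by $U_y$ multiplies the block $X_{xx'}$ by $\chi(y\cdot(x-x'))$. Hence $\cT$ keeps the diagonal blocks and cancels all the others, while $\cT_a$ keeps exactly the blocks with $x(a)=x'(a)$. Writing $\Pi_{a,z}$ for the projection onto the summands with $x(a)=z$, we have
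\[
\cT_a(X)=\sum_z\Pi_{a,z}X\Pi_{a,z},\qquad\rho_{a,z}=W\Pi_{a,z}W^\dagger .
\]
The surviving cross terms have a small second moment.

\begin{lemma}\label{lem:second}
For every operator $X$ on $\cB$, $\E_a\|\cT_a(X)-\cT(X)\|^2\le\|X\|^2/q$.
\end{lemma}

\begin{proof}
The left-hand side equals $\sum_{x\ne x'}\Pr_a[x(a)=x'(a)]\,\|X_{xx'}\|^2$, and each probability is at most $1/q$.
\end{proof}

Let $Z=K^\dagger K$, and define
\[
\Delta_a=\cT_a(Z)-\cT(Z),\qquad G_a=I-\bigl(I+(\Delta_a)_+\bigr)^{-1}.
\]
The operator $G_a$ is a function of the Hermitian operator $\Delta_a$. It therefore commutes with every $\Pi_{a,z}$, and
\begin{equation}\label{eq:G}
0\preceq G_a\preceq I,\qquad G_a^2\preceq\Delta_a^2 .
\end{equation}
If all cross terms cancelled, $G_a$ would be $0$. The next lemma shows that $G_a$ accounts for the whole advantage of the prover.

\begin{lemma}\label{lem:excess}
For all $a$ and $z$, $\rho_{a,z}\preceq\tau+W\Pi_{a,z}G_aW^\dagger$.
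\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{a,z}$ and $C=(I-G_a)^{1/2}$. The diagonal blocks of $Z$ are $K_x^\dagger K_x$, so $\cT(Z)\preceq I$ by \eqref{eq:norms}. Hence
\[
\cT_a(Z)\preceq I+\Delta_a\preceq I+(\Delta_a)_+=C^{-2}.
\]
As $C$ commutes with $\Pi$,
\[
(K\Pi C)^\dagger(K\Pi C)=\Pi\,C\,\cT_a(Z)\,C\,\Pi\preceq I .
\]
So $K\Pi C$ is a contraction, which gives $K\Pi(I-G_a)K^\dagger\preceq I$. Multiplying on both sides by $\tau^{1/2}$ yields $\rho_{a,z}-W\Pi G_aW^\dagger\preceq\tau$.
\end{proof}

It remains to bound the excess term. Put
\[
Y_{a,z}=\tau^{1/4}K\,\Pi_{a,z}G_a\,K^\dagger\tau^{1/4},
\]
so that $W\Pi_{a,z}G_aW^\dagger=\tau^{1/4}Y_{a,z}\tau^{1/4}$.

\begin{lemma}\label{lem:small}
$\E_a\sum_z\|Y_{a,z}\|^2\le4/(q\eta)$.
\end{lemma}

\begin{proof}
Let $R=K^\dagger\tau^{1/2}K=K^\dagger W$ and $D=\cT(R)$. Both are Hermitian. Since $G_a$ commutes with the projections $\Pi_{a,z}$,
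\begin{align*}
\sum_z\|Y_{a,z}\|^2
&=\sum_z\tr\bigl(\Pi_{a,z}G_aR\,\Pi_{a,z}G_aR\bigr)\\
&=\tr\bigl(\cT_a(R)G_a\,\cT_a(R)G_a\bigr)\ \le\ \|\cT_a(R)G_a\|^2 .
\end{align*}
Split $\cT_a(R)$ into $D$ and $\cT_a(R)-\cT(R)$. By \eqref{eq:G} we have $\|DG_a\|^2=\tr(DG_a^2D)\le\|D\Delta_a\|^2$ and $\|G_a\|_\op\le1$. Therefore
\[
\|\cT_a(R)G_a\|\le\|D\Delta_a\|+\|\cT_a(R)-\cT(R)\| .
\]
The operator $D$ is block diagonal, so $D\Delta_a=\cT_a(DZ)-\cT(DZ)$. Applying Lemma~\ref{lem:second} to $DZ$ and to $R$, we get
\begin{equation}\label{eq:two}
\E_a\sum_z\|Y_{a,z}\|^2\le\frac2q\bigl(\|DZ\|^2+\|R\|^2\bigr).
\end{equation}

By \eqref{eq:norms}, $\|R\|^2\le\|K\|_\op^2\|W\|^2\le1/\eta$. For the other term, the $x$-th block of $KD$ is $K_xK_x^\dagger W_x$, whose Frobenius norm is at most $\|W_x\|$. Thus $\|KD\|\le\|W\|\le1$, and
\[
\|DZ\|^2=\|K^\dagger KD\|^2\le\|K\|_\op^2\|KD\|^2\le1/\eta .
\]
Substituting in \eqref{eq:two} proves the lemma.
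\end{proof}

We can now finish. Since $0\preceq P_a^z\preceq I$ and $\sum_zP_a^z\preceq I$,
\[
\sum_z\|\tau^{1/4}P_a^z\tau^{1/4}\|^2=\sum_z\tr\bigl(\tau^{1/2}P_a^z\tau^{1/2}P_a^z\bigr)\le\sum_z\tr(P_a^z\tau)\le1 .
\]
By Lemma~\ref{lem:excess}, the Cauchy--Schwarz inequality over $(a,z)$, and Lemma~\ref{lem:small},
\[
\E_a\sum_z\tr\bigl(P_a^z(\rho_{a,z}-\tau)\bigr)
\le\E_a\sum_z\tr\bigl(\tau^{1/4}P_a^z\tau^{1/4}\,Y_{a,z}\bigr)
\le\frac2{\sqrt{q\eta}} .
\]
Together with \eqref{eq:mix}, the total error is at most $\eta+2/\sqrt{q\eta}=3q^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
We may assume $0<\epsilon<1$, since the claim is trivial for $\epsilon\ge1$ and follows by continuity for $\epsilon=0$. Let $\sigma$ be optimal in Fact~\ref{fact:dual}. Repeat the proof above with $h$ in place of $a$ and $\eta=\epsilon^{1/3}$. Now $\Pi_{h,z}$ projects onto the summands with $h(x)=z$. Define $\cT$ to keep the diagonal blocks, and define $\cT_h(X)=\sum_z\Pi_{h,z}X\Pi_{h,z}$. Lemma~\ref{lem:second} holds with $\epsilon$ in place of $1/q$, and the remaining steps use no other property of the hash function. So every strategy for guessing $h(X)$ succeeds with probability at most $\tr\sigma+\eta+2\sqrt{\epsilon/\eta}=\Guess(X|E)+3\epsilon^{1/3}$.
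\end{proof}

\section{Many Rounds}\label{sec:many}

We prove a statement that is slightly stronger than Theorem~\ref{thm:main}. The provers can only open to a value that the first prover could have guessed at the start, even if that value is correlated with their quantum state.

\begin{theorem}\label{thm:many}
Every $m$-round attack succeeds with probability at most
\[
\Guess(S|E_1)+3mq^{-1/3}.
\]
\end{theorem}

\begin{proof}
We use induction on $m$. If $m=0$, the first message is an opening. It is computed from $E_1$ and an independent challenge, and it must equal $u_0=S$. So the bound holds.

Let $m\ge1$. We construct an $(m-1)$-round attack with the same initial state, whose success probability is smaller by at most $3q^{-1/3}$. Let $\alpha$ be the probability that the given attack succeeds by opening in one of the rounds $1,\dots,m-1$. Let $\mathcal A$ be the event that none of these rounds opens. On $\mathcal A$, the value $u=u_{m-1}$ is determined by $S$ and the first $m-1$ rounds.

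The channel $J_{m+1}$ and the instrument of round $m+1$ use neither $E_m$, $M_m$ nor $a_m$. We may therefore perform them before round $m$ without changing the joint distribution of the messages. Let $w$ be the opening that they produce. For $x\in\F^2$, let $\rho_x$ be the unnormalized state of $E_m$ on the event that $\mathcal A$ holds and $(w,u)=x$. The challenge $a_m$ is still uniform and independent of all this. Put
\[
\bar\rho_v=\sum_{w\in\F}\rho_{(w,v)} .
\]
This is the unnormalized state of $E_m$ on the event that $\mathcal A$ holds and $u=v$. It does not depend on $J_{m+1}$ or on round $m+1$.

On challenge $a$, the message of round $m$ is the outcome of a measurement on $E_m$. Write $Q_a^v$ for the element belonging to the opening $v$, and $P_a^z$ for the element belonging to the answer $z$. Then
\begin{equation}\label{eq:povm}
\sum_vQ_a^v+\sum_zP_a^z=I .
\end{equation}
On $\mathcal A$, an opening $v$ succeeds iff $v=u$. An answer $z$ leads to success iff $w=z-au$, that is, iff $z=x(a)$. So the attack succeeds with probability
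\begin{equation}\label{eq:succ}
\alpha+\E_a\Bigl[\sum_v\tr(Q_a^v\bar\rho_v)+\sum_z\tr(P_a^z\rho_{a,z})\Bigr].
\end{equation}

By Fact~\ref{fact:dual} there is an operator $\sigma$ with $\sigma\succeq\bar\rho_v$ for all $v$ and $\tr\sigma=\Guess((\bar\rho_v)_v)\le1$. In particular $\sigma\succeq\rho_x$ for all $x$. We bound the first sum in \eqref{eq:succ} using $\bar\rho_v\preceq\sigma$, and the second using Theorem~\ref{thm:one}. By \eqref{eq:povm}, the success probability is at most
\[
\alpha+\tr\sigma+3q^{-1/3}.
\]

Now delete $J_{m+1}$ and round $m+1$. In round $m$, apply an optimal measurement for the family $(\bar\rho_v)_v$ to $E_m$, and send the outcome as an opening. This is an $(m-1)$-round attack with the same initial state, and it succeeds with probability exactly $\alpha+\tr\sigma$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
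Fix a commit phase and a nonempty $\Sigma$. For each $s\in\Sigma$, fix a completion with target $s$. Combine these into one attack as follows. The target $S$ is uniform in $\Sigma$ and independent of the state of the commit phase. A copy of $S$ is added to $N$. The channels pass this copy on to $E_2,\dots,E_{m+1}$, and every operation after round $1$ follows the completion for $S$.

The success probability of this attack is the average of those of the completions, and $\Guess(S|E_1)=1/|\Sigma|$. Applying Theorem~\ref{thm:many} and taking suprema over the completions gives
\[
\frac1{|\Sigma|}\sum_{s\in\Sigma}p_s\le\frac1{|\Sigma|}+3mq^{-1/3}.\qedhere
\]
\end{proof}

The bound can be restated in a form that does not mention $\Sigma$, in the spirit of the binding notions of \cite{FF16}.

\begin{corollary}
For every commit phase there is a probability distribution $\mu$ on $\F$ such that $p_s\le\mu(s)+3mq^{-1/3}$ for all $s\in\F$.
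\end{corollary}

\begin{proof}
Let $\delta=3mq^{-1/3}$ and $\Sigma=\{s:p_s>\delta\}$. Theorem~\ref{thm:main} gives $\sum_{s\in\Sigma}(p_s-\delta)\le1$. Assign mass $p_s-\delta$ to each $s\in\Sigma$, and distribute the remaining mass arbitrarily.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Quantum provers need $\Omega(q^{1/3})$ rounds to gain a constant advantage, while for square $q$ classical provers can gain one in $O(q^{1/2})$ rounds. We do not know the right exponent for quantum provers. It affects the message length by a factor of at most $3/2$. Improving the error in Theorem~\ref{thm:one} to $O(q^{-1/2})$ would close the gap. Our proof appears to leave room for this, since it uses the term $\eta\rho$ only to bound $\|K\|_\op$ and ignores the slack that this term creates in $\tau\succeq\rho_x$.

Two other questions seem natural. Our reduction uses an optimal guessing measurement, whose existence comes from duality, and it would be useful to have an efficient one. Also, the binding property proved here is the stand-alone notion that is standard for this scheme. We have not studied its behavior inside larger protocols.

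\end{document}
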